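\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\e}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{A Heisenberg Ferromagnet type Equation and the Complex Modified Camassa--Holm Equation: Global Curve Motion, Equivalence and a Sharp Breaking Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce an integrable equation for a unit spin vector that contains the M-CXII equation as its constant-torsion reduction. Its solutions correspond one-to-one, up to symmetries, to those of the complex modified Camassa--Holm equation with dispersion $\kappa>0$. Both equations describe one inextensible motion of curves in $\R\times S^2$, and we prove that this motion stays regular for all time, for data of any size. Wave breaking occurs exactly when the curve acquires a vertical tangent. We then find, in closed form, all values of two conserved quantities that guarantee the absence of breaking. In particular, a solution of the real or complex modified Camassa--Holm equation with $m_0\in H^2$ is global if $\|m_0\|_{H^1}^2\le2\kappa$, or if $m_0$ is $H^1$-close to a real smooth soliton. The spin 1-soliton is given explicitly.
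\end{abstract}

\section{Introduction}
A moving frame often turns an integrable spin system into a scalar wave equation. The model case \cite{Has,Lak,ZT} takes the Heisenberg ferromagnet equation $\A_t=\A\times\A_{xx}$, $|\A|=1$, to the nonlinear Schr\"odinger equation. For equations of Camassa--Holm type smooth solutions can break, so one must also ask how long such an equivalence lasts.

We study this question for
\begin{equation}\label{mch}
m_t+(\phi m)_x+\kappa u_x+2i\im(\bar uu_x)\,m=0,\qquad m=u-u_{xx},\quad \phi=|u|^2-|u_x|^2 .
\end{equation}
For real $u$ this is the modified Camassa--Holm equation (mCHE) \cite{Fok,Fuc,OR,Qiao}. The complex equation (cmCHE) is, after a rescaling of time, that of Xia and Qiao \cite{XQ}. Umurzakhova, Myrzakul, Yesmakhanova, Nugmanova, Myrzakul and Myrzakulov \cite{U} applied a gauge transformation to the Lax pair of the mCHE and obtained a spin system, the M-CXII equation (M-CXIIE). A similar construction for a two-component mCHE is in \cite{MCV}. The equivalence in \cite{U} is formal and does not address the Cauchy problem. It yields a real spin vector only when $\kappa>0$ (Section 2.3). We therefore take $\kappa>0$, and we normalize $\kappa=2$ by writing $u(x,t)=\sqrt{\kappa/2}\,\tilde u(x,\kappa t/2)$.

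We extend the M-CXIIE to a generalized Heisenberg ferromagnet type equation (GHFE) whose solutions are in bijection with those of (\ref{mch}), up to symmetries (Theorem \ref{equiv}). Every solution continues for all time as a regular moving curve (Theorem \ref{global}). Our main result concerns the conserved quantities
\begin{equation}\label{MEx}
M=\int_\R(r-1)\,dx,\qquad E=\int_\R\Big(\frac{|m_x|^2-r_x^2}{r^3}+\frac{|m|^2}{r}\Big)dx,\qquad r=\sqrt{1+|m|^2}.
\end{equation}
Let $(M,E)$ be their values on some nonzero datum. Theorem \ref{sharp} says that \emph{all solutions with these values are global if and only if}
\begin{equation}\label{crit}
M<M_*:=4\ln(1+\sqrt2)\quad\text{and}\quad E\le E_*(M):=\frac{4\big(3\cosh(M/4)-2\sqrt2\big)}{\sinh(M/4)} .
\end{equation}
The same statement holds within the class of real solutions.

For the mCHE, local well-posedness and sufficient conditions for breaking are in \cite{GLOQ,CLQZ}, and the stability of smooth solitons is studied in \cite{LL,DLL}. Global strong solutions were constructed by inverse scattering in weighted Sobolev spaces, on a nonzero background with $\kappa=0$ \cite{YFL1} and for a restricted class of data on zero background \cite{YFL2}. For $\kappa=0$, Lagrangian dynamics and global weak solutions are treated in \cite{GL}. Breaking has recently been characterized for the quadratic Camassa--Holm equation with dispersion \cite{LLY}; the modified equation considered there is a different one from (\ref{mch}). As far as we know, neither the global regularity of the curve motion nor a sharp criterion such as (\ref{crit}) was known, even for real $u$. Our proofs need no weights and no spectral assumptions.

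Several tools are borrowed. In the real case, the change of variables of Section 4 is the reciprocal transformation used by Matsuno \cite{Mat}. Passing through breaking by means of a semilinear system is an idea of Bressan and Constantin \cite{BC}. Controlling the amplitude by two invariants goes back to Constantin and Strauss \cite{CS}, and analogues of (\ref{MEx}) on a nonzero background are used in \cite{DLL}.

Section 2 introduces the GHFE, its Lax representation and its reduction. Section 3 solves the curve motion globally, and Section 4 connects it with the cmCHE. Section 5 proves the equivalence and the criterion (\ref{crit}). Section 6 gives the solitons, and Section 7 concludes.

\section{The generalized Heisenberg ferromagnet type equation}
\subsection{Equation}
Fix $\tau\in\R$ and put $\beta=\sqrt{1+\tau^2}$. For a map $\A:\R\to S^2$ and a vector field $\bw\perp\A$, let
\[
D\bw=\bw_x+(\bw\cdot\A_x)\A-\tau\A\times\bw .
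\]
The GHFE is
\begin{equation}\label{spin}
\A_t+\phi\A_x+\frac2\beta(\bu-\tau\A\times\bp)=0,
\end{equation}
where the bounded field $\bu\perp\A$, the field $\bp$ and the function $\phi$ are defined by
\begin{equation}\label{aux}
\bu-D^2\bu=\beta^{-1}\A_x,\qquad \bp=D\bu,\qquad \phi=|\bu|^2-|\bp|^2 .
\end{equation}

Given an orthonormal frame $(\e_1,\e_2,\A)$ with $\e_2=\A\times\e_1$, we write $\bw\doteq f$ for $\bw=(\re f)\e_1+(\im f)\e_2$. Then $\A\times\bw\doteq if$. We call the frame \emph{adapted} if $D\e_1=0$. In an adapted frame $D\bw\doteq f_x$. Define $m$ by
\begin{equation}\label{has}
\A_x\doteq\beta m .
\end{equation}
Then (\ref{aux}) has the unique bounded solution $\bu\doteq u=(1-\partial_x^2)^{-1}m$, and $\bp\doteq u_x$.

Throughout, $n\ge2$ is an integer, $H^n=H^n(\R)$, and $I$ is a time interval containing $0$. A \emph{solution} of (\ref{mch}) belongs to $C(I;H^n)\cap C^1(I;H^{n-1})$. A \emph{solution} of (\ref{spin}) is a $C^1$ map $\A:\R\times I\to S^2$ with $\A_x\in C(I;H^n)$.

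An adapted frame is found from a linear ODE in $x$, and we choose its value at $x=0$ to be $C^1$ in $t$. The frame and its first $n$ derivatives in $x$ are jointly continuous, and bounded on compact time intervals. By the Leibniz rule and dominated convergence, $\A_x\in C(I;H^n)$ is therefore equivalent to $m\in C(I;H^n)$. For a solution, (\ref{spin}) shows that $\A_{tx}$ is continuous. So $\A_x$ is $C^1$, and the frame is $C^1$ with a continuous mixed derivative.

\subsection{Lax representation}
The following computation will be used with two different space variables, so we call the space variable $z$. Consider the linear system for a frame given by
\begin{equation}\label{frame}
\A_z\doteq\beta q,\quad \e_{1z}\cdot\e_2=\tau h,\qquad \A_t\doteq w,\quad \e_{1t}\cdot\e_2=\omega .
\end{equation}
Equating mixed derivatives gives its compatibility conditions
\begin{equation}\label{comp}
\beta(q_t+i\omega q)=w_z+i\tau hw,\qquad \tau h_t-\omega_z=\beta\im(\bar qw).
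\end{equation}
When they hold, with all terms continuous, (\ref{frame}) has a solution. It is unique up to a constant rotation.

\begin{lemma}\label{key}
Let real functions $h,\nu$ and complex functions $q,u,p$ satisfy
\[
u_z=hp,\qquad p_z=hu-q,\qquad h_t+(\nu h)_z=\phi_z,\quad\text{where }\phi=|u|^2-|p|^2 .
\]
Put $\gamma=2\im(\bar up)$, $v=-\frac2\beta(u-i\tau p)$ and $w=v-\beta\nu q$. Then (\ref{comp}) holds if and only if, for some real function $\omega_0(t)$,
\begin{equation}\label{keyeq}
\omega=\gamma-\frac{2\tau}{\beta^2}-\tau\nu h+\omega_0,\qquad q_t+(\nu q)_z+2hp+i(\gamma+\omega_0)q=0 .
\end{equation}
\end{lemma}
\begin{proof}
The hypotheses and $1+\tau^2=\beta^2$ give
\begin{equation}\label{ids}
\phi_z=2\re(\bar qp),\qquad \gamma_z=2\im(\bar qu),\qquad v_z+i\tau hv=-2\beta hp-\frac{2i\tau}\beta q .
\end{equation}
Hence $\beta\im(\bar qw)=\tau\phi_z-\gamma_z$, and the second condition in (\ref{comp}) reads $(\omega-\gamma+\tau\nu h)_z=0$. This is the formula for $\omega$. The right side of the first condition equals
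\[
-2\beta hp-\frac{2i\tau}{\beta}q-\beta(\nu q)_z-i\beta\tau\nu hq .
\]
Inserting $\omega$ on the left side gives the equation for $q$.
\end{proof}

Turning $\e_1,\e_2$ through an angle that depends only on $t$ adds the derivative of that angle to $\omega_0$. So we can always arrange $\omega_0=0$, and this fixes the frame up to a constant angle.

Take $(z,h,\nu,q)=(x,1,\phi,m)$. Then $\A_t\doteq w$ is (\ref{spin}), and the second equation in (\ref{keyeq}) is (\ref{mch}). The latter does not contain $\beta$ or $\tau$. Thus a solution $\A$ determines a frame $F_{\lambda,\chi}\in SO(3)$ for each point of the hyperbola $\lambda^2-\chi^2=1$, by (\ref{frame}) with $(\lambda,\chi)$ in place of $(\beta,\tau)$. The angular velocities of $F_{\beta,\tau}$ are $\A\times\A_x+\tau\A$ and $\A\times\A_t+\omega\A$. Subtracting the corresponding components for $F_{\lambda,\chi}$, we find that the columns $\Phi$ of $F_{\beta,\tau}F_{\lambda,\chi}^{-1}$ satisfy
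\[
\Phi_x=\mathbf U\times\Phi,\qquad \Phi_t=\mathbf V\times\Phi,
\]
where
\begin{align*}
\mathbf U&=(\tau-\chi)\A+\Big(1-\frac\lambda\beta\Big)\A\times\A_x,\\
\mathbf V&=-\phi\mathbf U-2\Big(\frac1\beta-\frac1\lambda\Big)\A\times\bu-2\Big(\frac\tau\beta-\frac\chi\lambda\Big)\bp-2\Big(\frac\tau{\beta^2}-\frac\chi{\lambda^2}\Big)\A .
\end{align*}
So (\ref{spin}) implies $\mathbf U_t-\mathbf V_x+\mathbf U\times\mathbf V=0$. Conversely, this expression is a combination of the independent functions $1,\lambda,\chi,1/\lambda,\chi/\lambda,\chi/\lambda^2$, and the coefficient of $-\chi$ is the left side of (\ref{spin}).

\subsection{Reduction}
Differentiate (\ref{spin}) in $x$ and take the vector product with $\A$. By the last identity in (\ref{ids}),
\begin{equation}\label{second}
\A\times\A_{xt}+(\phi\,\A\times\A_x)_x+2\beta\,\A\times\bp-\frac{2\tau}{\beta^2}\A_x=0 .
\end{equation}
Suppose that $m$ is real. Then $\beta\bp=(u_x/m)\A_x$ wherever $m\ne0$. For the matrix $A=\sum_jA_j\sigma_j$, with $\sigma_j$ the Pauli matrices, (\ref{second}) becomes
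\begin{equation}\label{mcxii}
[A,A_{xt}]+(\phi[A,A_x])_x+\frac{\kappa u_x}m[A,A_x]+\frac{4\alpha_0}{\beta^2}A_x=0
\end{equation}
with $\kappa=2$ and $\alpha_0=-i\tau$. This is the M-CXIIE of \cite{U}, where $\alpha_0^2=1-\kappa\beta^2/2$. In general
\[
\A\cdot(\A_x\times\A_{xx})=\tau|\A_x|^2+\beta^2\im(\bar mm_x).
\]
So in the real reduction the space curve with unit tangent $\A$ has constant torsion $\tau$.

Our parameters cover every case in which the gauge transformation of \cite{U} gives a real spin vector. There $A=g^{-1}\sigma_3g$ with $g_x=\frac12(-\alpha_0\sigma_3+i\beta m\sigma_2)g$ and $m$ real. It follows that $\A_x\cdot\A_x=\beta^2m^2$ and $\A\cdot(\A_x\times\A_{xx})=i\alpha_0\beta^2m^2$. If $\A$ is real and $m\not\equiv0$, then $\beta$ and $i\alpha_0$ are real, that is, $\kappa\beta^2\ge2$.

\section{Integrable motion of curves induced by the GHFE}
\subsection{Motion of curves in $\R\times S^2$}
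The graph of $\A$ is a curve in $\R\times S^2$. We now allow curves $\Gamma(y,t)=(X,\A)$ that need not be graphs. They are parametrized by arc length in the sense that
\begin{equation}\label{unit}
X_y^2+\beta^{-2}|\A_y|^2=1 .
\end{equation}
Put $\mathcal D\bw=\bw_y+(\bw\cdot\A_y)\A-\tau X_y\A\times\bw$. The motion is
\begin{equation}\label{flow}
\begin{gathered}
X_t=\phi=|\bu|^2-|\bp|^2,\qquad \A_t=-\frac2\beta(\bu-\tau\A\times\bp),\\
\mathcal D\bu=X_y\bp,\qquad \mathcal D\bp=X_y\bu-\beta^{-1}\A_y,
\end{gathered}
\end{equation}
with bounded $\bu,\bp\perp\A$. A \emph{solution} is a $C^1$ map that satisfies (\ref{unit}), (\ref{flow}) and $(X_y-1,\A_y)\in C(I;H^n)$.

Choose a frame with $\mathcal D\e_1=0$ and write $\A_y\doteq\beta s$, $X_y=h$, $\bu\doteq u$, $\bp\doteq p$. By (\ref{unit}), $S=(s,h)$ is a unit vector in $\mathbb C\times\R$. It tends to $S_\infty=(0,1)$ as $|y|\to\infty$. The regularity remarks of Section 2.1 apply again, with Lemma \ref{lin} below in place of $(1-\partial_x^2)^{-1}$. Lemma \ref{key} with $(z,\nu,q)=(y,0,s)$ and $\omega_0=0$ gives
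\begin{gather}
s_t=-2hp-i\gamma s,\qquad h_t=2\re(\bar sp),\qquad \gamma=2\im(\bar up),\label{S}\\
u_y=hp,\qquad p_y=hu-s.\label{up}
\end{gather}
Conversely, for a solution of (\ref{S})--(\ref{up}) with $|S|=1$, the system (\ref{frame}) and the pair $X_y=h$, $X_t=\phi$ are both compatible. They give a solution of (\ref{flow}), which is fixed by its position and frame at one point. It is therefore enough to solve (\ref{S})--(\ref{up}).

\subsection{Global existence}
We do not assume that $h$ is positive.

\begin{lemma}\label{lin}
Let $j\ge1$ and $(s,h-1)\in H^j$. Then (\ref{up}) has a unique bounded solution. The map $(s,h-1)\mapsto(u,p)$ from $H^j$ to $H^{j+1}$ is bounded and Lipschitz on bounded sets.
\end{lemma}
\begin{proof}
The functions $f_\pm=u\pm p$ satisfy $\partial_yf_\pm=\pm(hf_\pm-s)$. Since $h\to1$ at infinity, the homogeneous equations have no nonzero bounded solutions. Put
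\begin{equation}\label{fpm}
f_+(y)=\int_y^\infty e^{-\int_y^zh}s(z)\,dz,\qquad f_-(y)=\int_{-\infty}^ye^{-\int_z^yh}s(z)\,dz .
\end{equation}
We have $|\int_y^z(1-h)|\le\frac12|z-y|+\frac12\|1-h\|_{L^2}^2$. So both kernels are at most $\exp(\frac12\|1-h\|_{L^2}^2-\frac12|z-y|)$. Young's inequality bounds $f_\pm$ in $L^2\cap L^\infty$, and the differential equations then bound them in $H^{j+1}$. For a second pair $(\tilde s,\tilde h)$, the difference $f_\pm-\tilde f_\pm$ solves the same equation with $s$ replaced by $s-\tilde s-(h-\tilde h)\tilde f_\pm$. This gives the Lipschitz bound.
\end{proof}

\begin{theorem}\label{global}
Every initial curve with (\ref{unit}) and $(X_y-1,\A_y)\in H^n$ generates a unique solution of (\ref{flow}), defined for all $t\in\R$. It satisfies $S-S_\infty\in C^1(\R;H^n)$ and conserves
\begin{equation}\label{MEy}
M=\int_\R(1-h)\,dy,\qquad E=\int_\R\big(|S_y|^2+|s|^2\big)\,dy .
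\end{equation}
If $s$ is real at $t=0$, it is real for all $t$.
\end{theorem}
\begin{proof}
By Lemma \ref{lin}, (\ref{S}) is an ODE for $S-S_\infty$ in $H^n$ whose right side is Lipschitz on bounded sets. It has a unique local solution, which continues as long as its norm is bounded. The equations give $(|S|^2)_t=0$. They are invariant under complex conjugation, so real data stay real.

Since $M=\frac12\|S-S_\infty\|_{L^2}^2$ and $h_t=\phi_y$, the quantity $M$ is conserved. Next, differentiate (\ref{S}) in $y$ and use (\ref{up}) and $\gamma_y=2\im(\bar su)$. The terms with $p$ cancel, and
\begin{align*}
\tfrac12(|S_y|^2)_t={}&-2h^2\re(\bar s_yu)+2\im(\bar su)\im(\bar s_ys)+2hh_y\re(\bar su)\\
&+2h\re(\bar s_ys)-2h_y|s|^2 .
\end{align*}
Because $hh_y=-\re(\bar s_ys)$, the second and third terms add up to $-2|s|^2\re(\bar s_yu)$, and the last two add up to $-2h_y$. So $\frac12(|S_y|^2)_t=-2\re(\bar s_yu)-2h_y$. Also $\frac12(|s|^2)_t=-2h\re(\bar sp)=-2\re(\bar su_y)$. Hence
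\[
\big(|S_y|^2+|s|^2\big)_t=-4\big(h+\re(\bar su)\big)_y,
\]
and $E$ is conserved. Thus $\|S-S_\infty\|_{H^1}^2\le2M+E$ at all times.

Suppose that $S-S_\infty$ is bounded in $H^j$ on a bounded time interval, where $1\le j<n$. By Lemma \ref{lin}, $p$ and $\gamma$ are bounded in $H^{j+1}$ there. Then (\ref{S}) gives $\|S_t\|_{H^{j+1}}\le C(1+\|S-S_\infty\|_{H^{j+1}})$, and Gronwall's lemma bounds the $H^{j+1}$ norm. By induction the $H^n$ norm cannot blow up in finite time.
\end{proof}

The functionals (\ref{MEy}) are the magnon number and the energy of an easy-axis ferromagnet with spin $S$.

\section{Modified Camassa--Holm equation}
We now show that (\ref{mch}) is the part of (\ref{S})--(\ref{up}) in which $S$ stays in the open upper hemisphere.

Let $m$ solve (\ref{mch}). We have $\phi_x=2\re(\bar mu_x)$. Multiplying (\ref{mch}) by $\bar m$ and taking real parts gives
\begin{equation}\label{cons}
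r_t+(\phi r)_x=0,\qquad r=\sqrt{1+|m|^2}.
\end{equation}
Define $X(y,0)$ by $y=\int_0^{X(y,0)}r(x,0)\,dx$, and solve $X_t=\phi(X,t)$. By (\ref{cons}), $r(X,t)X_y$ does not depend on $t$, so $X_y=1/r$. Evaluating the right sides at $x=X(y,t)$, put
\begin{equation}\label{recip}
s=\frac mr,\qquad h=\frac1r,\qquad p=u_x .
\end{equation}
Then (\ref{up}) follows from $\partial_y=h\partial_x$. At fixed $y$ the time derivatives of $m$ and $r$ are $-\phi_xm-2p-i\gamma m$ and $-\phi_xr$. These give (\ref{S}).

Conversely, let $S$ be as in Theorem \ref{global}, with $h>0$ on $\R\times I$. On compact time intervals $h$ is bounded away from zero. So the function $X$ defined by $X_y=h$, $X_t=\phi$, $X(0,0)=0$ is a diffeomorphism of $\R$ at each time. Put $m(X,t)=s/h$. By (\ref{up}), $p=u_x$ and $m=u-u_{xx}$. By (\ref{S}),
\[
m_t+\phi m_x=-2u_x-i\gamma m-2\re(\bar mu_x)m,
\]
which is (\ref{mch}).

The two constructions are inverse to each other. They preserve the class $C(I;H^n)$, because $\partial_y=h\partial_x$ and composition with the bi-Lipschitz maps $X(\cdot,t)$ or their inverses is strongly continuous on $L^2$. Equation (\ref{mch}) then gives $m\in C^1(I;H^{n-1})$. Finally, $dy=r\,dx$ and $|S_x|^2=(|m_x|^2-r_x^2)/r^2$, so (\ref{MEy}) agrees with (\ref{MEx}).

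\section{Gauge equivalence between the GHFE and the cmCHE}
\subsection{The correspondence}
\begin{theorem}\label{equiv}
{\rm(a)} Formula (\ref{has}), in an adapted frame with $\omega_0=0$, is a bijection between solutions of the GHFE on $I$ modulo constant rotations and solutions of the cmCHE on $I$ modulo constant phases. Real solutions give solutions of the M-CXIIE.

{\rm(b)} Let $\A_0:\R\to S^2$ have $\A_{0x}\in H^n$, and let $m_0$ be given by (\ref{has}). Let $\Gamma$ be the global solution of (\ref{flow}) that starts from the graph of $\A_0$. The GHFE and the cmCHE have unique maximal solutions with data $\A_0$ and $m_0$. Both are defined exactly on the connected component of $0$ in
\[
\{t\in\R:\ X_y(y,t)>0\text{ for all }y\},
\]
and there $\Gamma(\cdot,t)$ is the graph of $\A(\cdot,t)$. At a finite endpoint, $\|m\|_{L^\infty}=\beta^{-1}\|\A_x\|_{L^\infty}$ tends to infinity.
\end{theorem}
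\begin{proof}
(a) Section 2.2 shows that $\A$ determines a solution $m$ up to a constant phase. Rotating $\A$ together with its frame does not change $m$. Conversely, given $m$, Lemma \ref{key} makes (\ref{frame}) compatible. Its solution is an adapted frame, unique up to a rotation, and the third vector solves (\ref{spin}). A constant phase in $m$ only turns $\e_1,\e_2$. The last assertion was shown in Section 2.3.

(b) Section 4 and Theorem \ref{global} give the statement about $m$, and (a) transfers it to $\A$. By the chain rule, $(X,\A(X,t))$ solves (\ref{flow}), so it equals $\Gamma$. The function $\inf_yh=(1+\|m\|_{L^\infty}^2)^{-1/2}$ is continuous in $t$ and tends to zero at a finite endpoint.
\end{proof}

We say that the solution \emph{breaks} at such an endpoint. It remains to decide when $h$ can reach zero.

\subsection{A sharp inequality}
Let $|S|=1$, $S-S_\infty\in H^n$ and $M>0$. Put
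\[
\ell=\frac M4,\qquad \zeta=\sqrt{\frac{1+h}2},\qquad \mu(y)=\int_{-\infty}^y(1-\zeta^2)\,dy'\in[0,2\ell].
\]
The condition $h>0$ becomes $\zeta>1/\sqrt2$. We use $\mu$ as a coordinate, much as in mass transport proofs of one-dimensional Gagliardo--Nirenberg inequalities \cite{DELL}. The advantage here is that the energy is bounded below by a quadratic form. Define
\[
J(f)=4\int_0^{2\ell}(f_\mu^2+f^2)\,d\mu,\qquad Z(\mu)=\frac{\cosh(\mu-\ell)}{\cosh\ell}.
\]

\begin{lemma}\label{ineq}
The quantity $\zeta$ is a function of $\mu$. It belongs to $H^1(0,2\ell)$, equals $1$ at both ends, and satisfies
\begin{equation}\label{main}
E\ \ge\ J(\zeta)\ =\ 8\tanh\ell+J(\zeta-Z)\ \ge\ 8\tanh\ell+8\coth\ell\,\max|\zeta-Z|^2 .
\end{equation}
The last inequality is an equality exactly when $\zeta-Z$ is a multiple of $\sinh(\ell-|\mu-\ell|)$.
\end{lemma}
\begin{proof}
The function $\zeta=\frac12|S+S_\infty|$ is Lipschitz in $y$. Since $S_y\perp S$, we have $h_y^2\le(1-h^2)|S_y|^2$. With $h=2\zeta^2-1$ this gives $4\zeta_y^2\le(1-\zeta^2)|S_y|^2$ where $\zeta>0$. On the set $\{\zeta=0\}$ we have $\zeta_y=0$ almost everywhere. By the Cauchy--Schwarz inequality,
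\[
4|\zeta(y_2)-\zeta(y_1)|^2\le\big(\mu(y_2)-\mu(y_1)\big)\int_{y_1}^{y_2}|S_y|^2dy\qquad(y_1<y_2).
\]
So $\zeta$ is a continuous function of $\mu$, with end values $1$. Moreover $4\sum|\Delta\zeta|^2/\Delta\mu\le\int|S_y|^2dy$ for every partition of $[0,2\ell]$. By F.~Riesz's characterization of $H^1$, $\zeta\in H^1(0,2\ell)$ and $4\int\zeta_\mu^2d\mu\le\int|S_y|^2dy$. Also $|s|^2dy=4\zeta^2(1-\zeta^2)dy=4\zeta^2d\mu$. This proves $E\ge J(\zeta)$.

Put $f=\zeta-Z$. Since $Z''=Z$ and $f$ vanishes at both ends, $J(\zeta)=J(Z)+J(f)$. Here $J(Z)=4[ZZ']_0^{2\ell}=8\tanh\ell$.

Let $0<a<2\ell$. On each of $[0,a]$ and $[a,2\ell]$, the unique minimizer of $\int(f_\mu^2+f^2)$ with given end values solves $f''=f$. Hence
\[
J(f)\ge4f(a)^2\big(\coth a+\coth(2\ell-a)\big)\ge8f(a)^2\coth\ell .
\]
The second step uses the strict convexity of $\coth$, so for $f(a)\ne0$ it is strict unless $a=\ell$. Taking for $a$ a maximum point of $|f|$ gives the inequality and its equality case.
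\end{proof}

Since $\min Z=\sech\ell$, every nonzero solution obeys, at all times,
\begin{equation}\label{trap}
\Big|\min_y\zeta-\sech\ell\Big|\le\max|\zeta-Z|\le\delta:=\sqrt{\tfrac18\tanh\ell\,(E-8\tanh\ell)} .
\end{equation}

\subsection{The lifespan of the equivalence}
Put $\ell_*=M_*/4$, so that $\cosh\ell_*=\sqrt2$. Expanding the square shows that the function in (\ref{crit}) is
\begin{equation}\label{Estar}
E_*(M)=8\tanh\ell+8\coth\ell\,\Big(\sech\ell-\frac1{\sqrt2}\Big)^2 .
\end{equation}

\begin{theorem}\label{sharp}
Let $0\ne m_0\in H^n$ be real or complex, and let $M,E$ be its invariants (\ref{MEx}).

{\rm(a)} If (\ref{crit}) holds, the solution of (\ref{mch}) and the corresponding solution of the GHFE exist for all $t\in\R$. If in addition $E<E_*(M)$, then
\[
\sup_{x,t}\sqrt{1+|m|^2}\le\frac1{2(\sech\ell-\delta)^2-1}<\infty .
\]

{\rm(b)} If (\ref{crit}) fails, there is a real datum in $H^\infty=\bigcap_jH^j$, with the same $M$ and the same $E$, whose solution breaks at a finite positive time.
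\end{theorem}
\begin{proof}
(a) By (\ref{Estar}), condition (\ref{crit}) says that $\sech\ell>1/\sqrt2$ and $\delta\le\sech\ell-1/\sqrt2$. Then (\ref{trap}) gives $h\ge2(\sech\ell-\delta)^2-1\ge0$ for all $y$ and $t$. If $E<E_*(M)$, this lower bound is positive, and Theorem \ref{equiv} applies.

Let $E=E_*(M)$, and suppose that $h(y_0,t_0)=0$. By (\ref{trap}), $\mu(y_0)=\ell$ and $\max|\zeta-Z|=\delta>0$. So equality holds throughout (\ref{main}), and by Lemma \ref{ineq} the function $\zeta$ has a corner at $\mu=\ell$. But $h$ is $C^1$ in $y$ and $\mu_y(y_0)=1/2$, so $\zeta$ is $C^1$ in $\mu$ near $\ell$. This contradiction shows that $h>0$ everywhere.

(b) We construct a curve with invariants $M,E$ that has one vertical tangent, and then run the motion backwards.

\emph{Step 1: a comparison profile.} Define $Z_\sharp$, symmetric about $\mu=\ell$, by the following formulas on $[0,\ell]$:
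\[
Z_\sharp(\mu)=\begin{cases}
Z(\mu)-\big(\sech\ell-\frac1{\sqrt2}\big)\dfrac{\sinh\mu}{\sinh\ell},&M<M_*,\\[8pt]
\frac1{\sqrt2}\cosh\big(\max(\ell_*-\mu,0)\big),&M\ge M_* .
\end{cases}
\]
In both cases $Z_\sharp$ is convex and nonincreasing on $[0,\ell]$, and goes from $1$ to $1/\sqrt2$. We claim that $E>J(Z_\sharp)$.

If $M<M_*$, then $J(Z_\sharp)=E_*(M)$ by the computation in Lemma \ref{ineq}, and the claim is the hypothesis. If $M\ge M_*$, then $Z_\sharp$ is $C^1$, and $Z_\sharp-Z_\sharp''$ equals $1/\sqrt2$ on $[\ell_*,2\ell-\ell_*]$ and $0$ elsewhere. Let $\zeta$ belong to $m_0$. The function $f=\zeta-Z_\sharp$ is positive on that interval and vanishes at $0$ and $2\ell$. Therefore
\[
E\ge J(\zeta)=J(Z_\sharp)+8\int_0^{2\ell}(Z_\sharp-Z_\sharp'')f\,d\mu+J(f)>J(Z_\sharp).
\]

For real $\theta\in H^1$, the field $S=(\sin\theta,\cos\theta)$ has invariants
\[
M[\theta]=\int(1-\cos\theta)\,dy,\qquad E[\theta]=\int(\theta_y^2+\sin^2\theta)\,dy,
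\]
which are continuous on $H^1$. Solve $\mu_y=1-Z_\sharp(\mu)^2$ with $\mu(0)=\ell$, and put $\theta_\sharp=2\arccos Z_\sharp(\mu(y))$. This function is even, and $0<\theta_\sharp\le\theta_\sharp(0)=\pi/2$. Changing variables gives $M[\theta_\sharp]=M$ and $E[\theta_\sharp]=J(Z_\sharp)<E$. In particular $\theta_\sharp\in H^1$.

\emph{Step 2: an asymmetric profile with the given invariants.} Let $\mathcal K$ be the set of $\theta\in H^\infty$ such that
\begin{itemize}
\item $0\le\theta\le\pi/2$, and $\theta=\pi/2$ exactly at $y=0$;
\item $\theta(y)\le\theta(-y)$ for all $y>0$, and $\theta$ is not even.
\end{itemize}
This set is nonempty, convex and invariant under dilations of $y$. Its closure in $H^1$ contains every even $\theta\in H^1$ with $0\le\theta\le\theta(0)=\pi/2$. To approximate such a $\theta$, insert a short plateau at $y=0$, mollify with a narrow even kernel, and take a convex combination that gives a small weight to a fixed element of $\mathcal K$.

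The dilation $\theta\mapsto\theta(\cdot/L)$ multiplies $M[\theta]$ by $L$. Choosing $L=M/M[\theta]$ maps $\mathcal K$ continuously onto $\mathcal K_M=\{\theta\in\mathcal K:M[\theta]=M\}$. So $\mathcal K_M$ is connected, and its closure contains all the even profiles above that have $M[\theta]=M$. One of them is $\theta_\sharp$, with energy less than $E$. Others have arbitrarily large energy: add to the tails of $\theta_\sharp$ two symmetric narrow spikes of height $\pi/4$, and dilate. By the intermediate value theorem, some $\theta\in\mathcal K_M$ has $E[\theta]=E$.

\emph{Step 3: breaking.} Let $S$ be the global solution of (\ref{S})--(\ref{up}) with $S(\cdot,0)=(\sin\theta,\cos\theta)$. By (\ref{fpm}), at $t=0$,
\[
f_\pm(0)=\int_0^\infty\exp\Big(-\int_0^z\cos\theta(\pm y)\,dy\Big)\sin\theta(\pm z)\,dz .
\]
On $[0,\pi/2]$ the sine is strictly increasing and the cosine is decreasing, so $f_+(0)<f_-(0)$. Since $s(0,0)=1$, we get $h_t(0,0)=f_+(0)-f_-(0)<0$.

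Hence $h_t<0$ on some rectangle $|y|\le a$, $-\varepsilon\le t\le0$. In it, $h(y,t)>h(y,0)\ge0$ for $t<0$. For $|y|\ge a$ the function $h(\cdot,0)$ has a positive lower bound. After decreasing $\varepsilon$ we thus have $h>0$ on $\R\times[-\varepsilon,0)$, while $h(0,0)=0$. By Section 4, $S(\cdot,-\varepsilon)$ defines a real datum with invariants $M,E$. It lies in $H^\infty$ because Theorem \ref{global} holds for every $n$. By Theorem \ref{equiv}, its solution breaks after time $\varepsilon$.
\end{proof}

\begin{corollary}
Every solution with $E\le4$ is global, and the constant $4$ cannot be increased. For any $\kappa>0$, the solution of (\ref{mch}) with $m_0\in H^n$ is global if
\[
\int_\R\big(|m_0|^2+|m_{0x}|^2\big)\,dx\le2\kappa .
\]
\end{corollary}
\begin{proof}
Let $m_0\ne0$ and $E\le4$. By (\ref{main}), $\tanh\ell\le\frac12<\tanh\ell_*$, so $M<M_*$. Moreover
\[
E_*(M)-4=\frac{4(e^\ell+2e^{-\ell}-2\sqrt2)}{\sinh\ell}\ge0,
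\]
so (\ref{crit}) holds. At $M=2\ln2$ we have $E_*(M)=4$, and the construction above gives a breaking solution for every $E>4$. The last assertion follows from $E\le\int(|m|^2+|m_x|^2)dx$ and the scaling in Section 1.
\end{proof}

\section{Soliton solutions of the GHFE}
The solitons come from the case $\zeta=Z$ of Lemma \ref{ineq}. Let $0<k<1$ and put
\[
c=\frac2{1-k^2},\quad \xi=y-ct,\quad T=k\tanh k\xi,\quad \theta(\xi)=2\arctan\frac{k}{\sqrt{1-k^2}\,\cosh k\xi}.
\]
Then
\[
T'=k^2-T^2,\quad \cos^2\frac\theta2=\frac{1-k^2}{1-T^2},\quad \theta'=-T\sin\theta,\quad \theta''=(\cos\theta-1+k^2)\sin\theta .
\]
These identities show that
\[
s=\sin\theta,\qquad h=\cos\theta,\qquad u=\frac c2\sin\theta,\qquad p=\frac c2\theta'
\]
solve (\ref{S})--(\ref{up}), with $\phi=c(1-\cos\theta)$ and $X=y-2\artanh T$. As a parametric solution of the mCHE this is Matsuno's soliton \cite{Mat}.

To find the spin vector we integrate (\ref{frame}). Its spatial part is
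\[
\A_y=\beta s\,\e_1,\qquad \e_{1y}=\tau h\,\e_2-\beta s\,\A,\qquad \e_{2y}=-\tau h\,\e_1 .
\]
Consider the vector
\[
\bN=\frac\beta{\tau^2+k^2}\Big[-\theta'\e_1+\tau\sin\theta\,\e_2+\Big(\beta\cos\theta-\frac{1-k^2}\beta\Big)\A\Big].
\]
The equation for $\theta''$ gives $\bN_y=0$, and letting $\xi\to\infty$ gives $|\bN|=1$. Here $\omega=-2\tau/\beta^2$, and the angular velocity of the frame along $\partial_t+c\partial_y$ is
\[
\A\times(\A_t+c\A_y)+(\omega+c\tau h)\A=\Omega\bN,\qquad \Omega=\frac{c\tau(\tau^2+k^2)}{\beta^2}.
\]
The components of $\bN$ in the frame depend only on $\xi$, so $\bN$ is also constant in time. Take it as the third coordinate axis. Then $A_3=\A\cdot\bN$, and $A^+=A_1+iA_2$ has modulus $\beta\sqrt{\tau^2+T^2}\,\sin\theta/(\tau^2+k^2)$. For $\tau\ne0$ its argument $\psi$ satisfies $\psi_t+c\psi_y=\Omega$ and
\[
\psi_y=\frac{\bN\cdot(\A\times\A_y)}{|A^+|^2}=\frac{\tau(\tau^2+k^2)}{\tau^2+T^2}=\tau+\partial_y\arg(\tau+iT).
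\]
Up to a rotation about $\bN$, the 1-soliton is therefore
\begin{equation}\label{sol}
\begin{gathered}
A^+=\frac{\beta(\tau+iT)\sin\theta}{\tau^2+k^2}\,e^{i\tau(y-2t/\beta^2)},\qquad A_3=1-\frac{\beta^2(1-\cos\theta)}{\tau^2+k^2},\\
x=X=y-2\artanh T .
\end{gathered}
\end{equation}
The case $\tau=0$ follows by continuity. Formula (\ref{sol}) replaces the expression in \cite[Section 6]{U}. That expression is built from the seed $u=0$, for which (\ref{has}) forces $\A_x=0$.

For the soliton, $M=4\artanh k$, $E=8k$ and $\min h=1-2k^2$. If $k\ge1/\sqrt2$, the mCHE soliton is singular, but (\ref{sol}) is still a smooth solution of (\ref{flow}). If $k<1/\sqrt2$, it is a smooth solution of the GHFE and of the M-CXIIE. In that case $M<M_*$ and $E=8\tanh\ell<E_*(M)$. The functionals (\ref{MEx}) are continuous on $H^1$, and $\delta=0$ at the soliton. So Theorem \ref{sharp} and (\ref{trap}) give the following.

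\begin{corollary}
Let $m_k$ be the profile of the mCHE soliton with $0<k<1/\sqrt2$, and let $\varepsilon>0$. Every real or complex $m_0\in H^n$ that is close enough to $m_k$ in $H^1$ generates a global solution, and
\[
\big|\,\|m(\cdot,t)\|_{L^\infty}-\|m_k\|_{L^\infty}\big|<\varepsilon\quad\text{for all }t\in\R .
\]
\end{corollary}

\section{Conclusion}
The formal relation between the M-CXIIE and the mCHE is the real reduction of a bijection between solutions of the GHFE and of the cmCHE. Both equations describe a curve motion that is regular for all time, and their solutions last until the curve acquires a vertical tangent. Condition (\ref{crit}) prevents this, and no weaker condition on $M$ and $E$ does.

Outside the region (\ref{crit}), Theorem \ref{sharp} does not decide whether a given datum breaks. We also do not claim that an overhanging curve defines a weak solution of (\ref{mch}). These two questions remain open here, as does the case $\kappa\le0$, which includes the peakons.

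\end{document}
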